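\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\m}{\mathfrak{m}}

\title{On the norm principle for quadratic forms:\\ a proof by resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ojanguren, Panin and Zainoulline
that Knebusch's Norm Principle holds for finite \'etale extensions of
semi-local rings with infinite residue fields. It uses the symmetry of the
resultant and one lemma on polynomials in one variable.
The ring may have any characteristic, the form may be degenerate, and the
extension may be given by any monic polynomial.
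\end{abstract}

\section{Introduction}

Let $q$ be a quadratic form over a ring $R$. For an $R$-algebra $S$, write
$D_q(S)$ for the subgroup of $S^*$ generated by the invertible values of $q$
over $S$. When $S/R$ is a finite extension of fields, Knebusch \cite{KN}
(see also \cite[VII.5.1]{La}) showed that
$$
N^S_R(D_q(S))\subset D_q(R).
$$
Ojanguren, Panin and Zainoulline \cite[Theorem 3.2]{OPZ} obtained this
inclusion for quadratic spaces when $S$ is finite \'etale over a semi-local
Noetherian domain whose residue fields are infinite and of characteristic
not~2. The purpose of this note is to give a simpler proof of their theorem
(see Theorem~\ref{main}). Earlier, Zainoulline \cite{Za} had treated
extensions $R[t]/(f)$ in residue characteristic~0. Recently, Gille and Neher
\cite{GN} settled the case of finite \'etale extensions of arbitrary
semi-local rings.

The proofs in \cite{Za} and \cite{OPZ} follow the classical one. They first
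turn the given value of $q$ into a generator of $S$, and then move the vector
representing it into general position. The second step is the laborious one.
In \cite{Za} it is a computation with minors. In \cite{OPZ} it uses the
rationality of the Weil restriction of a quadric, a construction of separable
polynomials from a hyperbolic plane, and the lifting of points on the quadric.
The proof in \cite{GN} also constructs auxiliary smooth schemes, and finds
points on them by means of Weil restriction and density arguments.

Here neither the generator nor the vector is moved. Write $S=R[t]/(f)$ with
$\deg f=n$, lift the vector to a polynomial vector $w$ of degree less than $n$,
and put $Q=q(w)\in R[t]$. For $n\ge 2$ we find a decomposition
$$
Q=fg+hk,\qquad \deg g=n-2,\quad \deg h=\deg k=n-1 .
$$
If $N_p$ denotes the norm of $R[t]/(p)$ over $R$, the symmetry of the
resultant gives
$$
N_f(Q)\,N_g(Q)=c^2\,N_h(Q)\,N_k(Q),\qquad c\in R^*,
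$$
and induction on $n$ finishes the proof. The quadratic form plays no part in
finding the decomposition, which comes down to the fact that polynomials
split over an algebraically closed field.

Several ingredients are old. Polynomial vectors, induction on the degree and
working modulo squares all occur in \cite{La}, \cite{Za} and \cite{OPZ}.
Lowering degrees by a reciprocity law is familiar from the work of Bass and
Tate \cite{BT} on Milnor $K$-theory. The idea of factoring a unit of
$R[t]/(f)$ into polynomials of smaller degree with invertible leading
coefficients comes from the Milnor $K$-theory of semi-local rings, where it
goes back to Gabber (see Kerz \cite{Ke}). Lemma~\ref{decomp} is a version of
that idea, and we prove it in full. We have not seen the norm principle
deduced from the identity above elsewhere.

The argument recovers both norm theorems stated in \cite{OPZ}, under weaker
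hypotheses. It does not cover the finite residue fields allowed in \cite{GN}.
It also controls only the parity of the number of values of $q$ needed to
write the norm of a value, whereas the classical induction yields $n$ of them.

Section~\ref{prelim} contains the two lemmas on polynomials.
The Norm Principle is proved in Section~\ref{norm}.
Section~\ref{spin} records the consequence needed for Grothendieck's
conjecture for the spinor group.

\section{Preliminary Lemmas}\label{prelim}

Rings are commutative with $1$, and the base ring $R$ is non-zero.
No quadratic form appears in this section.

\begin{ntt}
Call $p\in R[t]$ {\it admissible} if its leading coefficient is a unit.
Then $R[t]/(p)$ is a free $R$-module of rank $d=\deg p$. For $u\in R[t]$ let
$N_p(u)\in R$ be the determinant of multiplication by $u$ on this module;
thus $N_p(u)=1$ if $d=0$. The element $N_p(u)$ depends only on $u$ modulo $p$,
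and it is a unit if and only if $u$ is invertible modulo $p$.

Adjoining roots one at a time, we find a ring containing $R$ over which
$p=a(t-\xi_1)\cdots(t-\xi_d)$. For any such factorization, multiplication by
$t$ is triangular in the basis $1,\ t-\xi_1,\ (t-\xi_1)(t-\xi_2),\dots$,
with diagonal entries $\xi_1,\dots,\xi_d$. This gives the usual expression of
the norm as a resultant:
\begin{equation}\label{roots}
N_p(u)=u(\xi_1)\cdots u(\xi_d).
\end{equation}
\end{ntt}

\begin{lem}\label{recip}
Let $p_1,p_2\in R[t]$ be admissible, with leading coefficients $a_1,a_2$.
\begin{enumerate}
\item[\rm (i)] $N_{p_1p_2}(u)=N_{p_1}(u)\,N_{p_2}(u)$ for every $u\in R[t]$.
\item[\rm (ii)] If $p_1$ and $p_2$ have the same even degree $d$, then
$$
N_{p_1}(p_1+p_2)=(a_2/a_1)^d\,N_{p_2}(p_1+p_2).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Over a ring containing $R$, write $p_1=a_1\prod_i(t-\xi_i)$ and
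$p_2=a_2\prod_j(t-\eta_j)$. Formula (\ref{roots}) gives (i) at once.
In case (ii) it gives
$$
N_{p_1}(p_1+p_2)=a_2^d\prod_{i,j}(\xi_i-\eta_j),\qquad
N_{p_2}(p_1+p_2)=a_1^d\prod_{i,j}(\eta_j-\xi_i).
$$
The two products over $i,j$ agree, because $d^2$ is even.
\end{proof}

\begin{lem}\label{decomp}
Let $R$ be a semi-local ring with infinite residue fields.
Let $f\in R[t]$ be admissible of degree $n\ge 2$, and let $Q\in R[t]$ satisfy
$\deg Q\le 2n-2$ and $N_f(Q)\in R^*$. Then there are admissible polynomials
$g,h,k\in R[t]$, of degrees $n-2$, $n-1$, $n-1$ respectively, such that
$$
Q=fg+hk\qquad\text{and}\qquad N_g(Q)\in R^*.
$$
\end{lem}

\begin{proof}
Let $k$ be monic of degree $n-1$. If $N_f(k)$ is a unit, there is a unique $h$
of degree at most $n-1$ with $hk\equiv Q \pmod f$. Then $Q=fg+hk$ for a
unique $g$, and $\deg g\le n-2$. Let $g_{n-2}$ and $h_{n-1}$ be the
coefficients of $t^{n-2}$ in $g$ and of $t^{n-1}$ in $h$.
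Call $k$ {\it good} if
\begin{equation}\label{good}
N_f(k),\qquad g_{n-2},\qquad h_{n-1},\qquad N_g(Q)
\end{equation}
are units; each of these is defined once the preceding ones are units.
We must find a good $k$.

The formation of (\ref{good}) commutes with change of the base ring. In
particular, $k$ is good as soon as its reduction modulo each maximal ideal is
good. By the Chinese remainder theorem we may therefore assume that $R=F$ is
an infinite field.

Let $\bar F$ be an algebraic closure of $F$, and identify the monic polynomials
of degree $n-1$ over $\bar F$ with the points of $\bar F^{\,n-1}$. The good ones
form a Zariski open set. Indeed, $N_f(k)$ is a polynomial function of $k$.
Where it does not vanish, the coefficients of $h$ and $g$ are regular functions
of $k$ by Cramer's rule; where moreover $g_{n-2}\ne0$, so is $N_g(Q)$.
Since $F^{n-1}$ is dense in $\bar F^{\,n-1}$, it suffices to find one good $k$
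over $\bar F$.

Over $\bar F$ we can choose $g$ first. We have $Q\neq0$, since $N_f(Q)\ne0$.
Take $g$ of degree $n-2$ having no root in common with $Q$, and with leading
coefficient different from the coefficient of $t^{2n-2}$ in $Q$. Then
$N_g(Q)\ne0$, and $Q-fg$ has degree exactly $2n-2$. Grouping its linear factors
into two halves, write
$$
Q-fg=hk,\qquad \deg h=\deg k=n-1,\quad k \text{ monic}.
$$
As $hk\equiv Q\pmod f$, the polynomial $k$ is invertible modulo $f$.
By uniqueness, $g$ and $h$ are the polynomials attached to $k$ above.
Hence $k$ is good.
\end{proof}

\section{The Norm Principle}\label{norm}

\begin{ntt}\label{setup}
Throughout this section $R$ is a semi-local ring with infinite residue fields,
and $q:V\to R$ is a quadratic form on a finitely generated projective
$R$-module. For an $R$-algebra $A$, the extension of $q$ to
$V_A=V\otimes_RA$ is again written $q$. The units of the form $q(v)$,
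$v\in V_A$, generate the group $D_q(A)$.
\end{ntt}

Our aim is the following result.

\begin{thm}\label{main}
Let $S$ be a finite \'etale $R$-algebra of constant degree $n\ge1$, or any
algebra $R[t]/(f)$ with $f$ monic of degree $n\ge1$. Then
$$
N^S_R(D_q(S))\subset D_q(R).
$$
\end{thm}

Over a domain every finite \'etale algebra has constant degree, so this
contains \cite[Theorem 3.2]{OPZ}.

\begin{ntt}\label{parity}
For an integer $i$, let $D^i_q(A)$ be the set of products
$q(v_1)\cdots q(v_l)$ of invertible values of $q$ on $V_A$ with $l\ge0$ and
$l\equiv i \pmod 2$. Then $D^i_q(A)D^j_q(A)\subset D^{i+j}_q(A)$. Each
$D^i_q(A)$ is closed under inversion, because $q(v)^{-1}=q(v/q(v))$.
If $q(e)\in R^*$ for some $e\in V$, then $D^0_q(R)$ contains the square
$c^2=q(ce)\,q(e)^{-1}$ of every unit $c\in R^*$.
\end{ntt}

\begin{prop}\label{key}
Assume that $q$ represents a unit of $R$. Let $f\in R[t]$ be admissible of
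degree $n\ge0$, let $w\in V_{R[t]}$, and put $Q=q(w)\in R[t]$.
If $N_f(Q)$ is a unit, then $N_f(Q)\in D^n_q(R)$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$ the norm is $1$. Let $n\ge1$. Replacing $w$
by its remainder on division by $f$ does not change $Q$ modulo $f$. So we may
assume that $\deg w\le n-1$, and then $\deg Q\le 2n-2$.
If $n=1$, then $w\in V$ and $N_f(Q)=q(w)\in D^1_q(R)$.

Let $n\ge2$, and write $Q=fg+hk$ as in Lemma~\ref{decomp}. Both $fg$ and $hk$
are admissible of even degree $2n-2$. Lemma~\ref{recip} therefore gives
$$
N_f(Q)\,N_g(Q)=N_{fg}(Q)=c^2\,N_{hk}(Q)=c^2\,N_h(Q)\,N_k(Q)
$$
for some $c\in R^*$. The left-hand side is a unit, so $N_h(Q)$ and $N_k(Q)$
are units too. The induction hypothesis, applied to $g$, $h$ and $k$ with the
same $w$, yields $N_g(Q)\in D^{n-2}_q(R)$ and
$N_h(Q),N_k(Q)\in D^{n-1}_q(R)$. By \ref{parity},
$$
N_f(Q)=c^2\,N_h(Q)\,N_k(Q)\,N_g(Q)^{-1}\in D^{3n-4}_q(R)=D^n_q(R),
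$$
as required.
\end{proof}

\begin{ntt}\label{prim}
It is standard that a finite \'etale $R$-algebra $S$ of constant degree $n$
has the form $R[t]/(f)$ with $f$ monic. We recall why. For each residue field
$F$ of $R$, the algebra $E=S\otimes_RF$ has $n$ distinct $F$-algebra
homomorphisms to $\bar F$. Any two of them agree only on a proper subspace
of $E$. As $F$ is infinite, some element of $E$ has $n$ distinct images, and
it generates $E$. Lift these generators to a single $\alpha\in S$ by the
Chinese remainder theorem. By Nakayama's lemma $1,\alpha,\dots,\alpha^{n-1}$
span $S$, and they form a basis because $S$ is projective of rank $n$.
\end{ntt}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{prim} we have $S=R[t]/(f)$ in both cases. Let $v\in V_S$ be such that
$q(v)\in S^*$. No maximal ideal $\m$ of $R$ contains $q(V)$, since otherwise
$q(v)\in\m S\ne S$. By the Chinese remainder theorem, $q$ then represents a
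unit of $R$. Lift $v$ to $w\in V_{R[t]}$. Proposition~\ref{key} gives
\begin{equation}\label{value}
N^S_R(q(v))=N_f(q(w))\in D^n_q(R)\subset D_q(R).
\end{equation}
The theorem follows, as the norm is multiplicative.
\end{proof}

The version for even products, also proved in \cite{OPZ}, comes with it.

\begin{thm}\label{even}
For $S$ as in Theorem \ref{main},
$$
N^S_R(D^0_q(S))\subset D^0_q(R).
$$
\end{thm}

\begin{proof}
By (\ref{value}), the norm of a product of $2l$ invertible values of $q$ on
$V_S$ lies in $D^{2ln}_q(R)=D^0_q(R)$.
\end{proof}

\section{Application to the spinor group}\label{spin}

Let $R$ be a semi-local domain whose residue fields are infinite and of
characteristic not 2. Let $q$ be a non-degenerate quadratic form of positive
rank over $R$, and let $SN$ denote the spinor norm on $SO_q$.

\begin{cor}\label{transfer}
For every finite \'etale $R$-algebra $S$, the norm map
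$S^*/(S^*)^2\to R^*/(R^*)^2$ sends $SN(SO_q(S))$ into $SN(SO_q(R))$.
It therefore induces a transfer between the cokernels of $SN$.
\end{cor}

\begin{proof}
For the semi-local rings $A=R$ and $A=S$ one has
$SN(SO_q(A))=D^0_q(A)/(A^*)^2$ (see \cite[IV.6]{Kn} and \cite[III.3.21]{Ba}).
Now apply Theorem~\ref{even}.
\end{proof}

\begin{ntt}
Let $R$ be a regular local ring which contains an infinite field of
characteristic not 2, and let $K$ be its field of fractions. As an application
of the Norm Principle, \cite[Theorem 4.1]{OPZ} shows that
$H^1_{et}(R,Spin_q)\to H^1_{et}(K,Spin_q)$ has trivial kernel.
That deduction uses the Norm Principle only to obtain the transfer of
Corollary~\ref{transfer}. Sections \ref{prelim} and \ref{norm} above can
thus replace the corresponding sections of \cite{OPZ} in it. The rest of the
deduction is unchanged, and we do not repeat it.
\end{ntt}

\end{document}
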